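\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Rs}{{R^*}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Beurling dimension of exponential frames]{On the Beurling dimension of exponential frames: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dutkay, Han, Sun and Weber that equates the Beurling dimension of a Fourier frame with the Hausdorff dimension of the underlying self-similar set. The perturbation theory in the original argument is replaced by one application of Tonelli's theorem. The proof needs no separation hypothesis, and it also shows that the critical Beurling density is positive.
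\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $t\in\br^d$ write $e_t(x)=e^{2\pi i t\cdot x}$. Frames, which go back to Duffin and Schaeffer \cite{DS}, are families for which Parseval's identity holds up to constants. For exponentials this reads as follows.

\begin{definition}
Let $\mu$ be a Borel probability measure on $\br^d$. A countable set $\Lambda\subset\br^d$ is a \emph{frame spectrum} for $\mu$, with bounds $m,M>0$, if
$$m\|f\|^2\leq\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2\leq M\|f\|^2,\quad(f\in L^2(\mu)).$$
It is a \emph{Bessel spectrum}, with bound $M$, if the second inequality holds.
\end{definition}

When $\mu$ is Lebesgue measure on a bounded domain, Landau \cite{Lan} showed that a frame spectrum has density at least the volume of the domain. Singular measures can have frame spectra too: Jorgensen and Pedersen \cite{JP} found an orthonormal basis of exponentials for a Cantor measure. It is natural to ask how the number of frequencies in a large ball then reflects the geometry of $\mu$. We consider this question for the following measures.

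\begin{definition}\label{defifs}
Let $R=\rho O$, where $\rho>1$ and $O$ is an orthogonal $d\times d$ matrix, and let $\Rs$ be its transpose. Let $B\subset\br^d$ be a finite set with $N$ elements. The associated \emph{iterated function system} (IFS) consists of the maps
$$\tau_b(x)=R^{-1}(x+b),\quad(b\in B).$$
For a word $w=(b_0,\dots,b_{n-1})\in B^n$ we put $\tau_w=\tau_{b_{n-1}}\circ\dots\circ\tau_{b_0}$, so that
$$\tau_w(x)=R^{-n}(x+a_w),\qquad a_w:=b_0+Rb_1+\dots+R^{n-1}b_{n-1}.$$
\end{definition}

\begin{theorem}[Hutchinson \cite{Hut}]
There are a unique non-empty compact set $X$, the \emph{attractor}, and a unique Borel probability measure $\mu$ supported on $X$, the \emph{invariant measure}, such that for all $n\geq0$ and all bounded Borel functions $f$,
\begin{equation}\label{eqinv}
X=\bigcup_{w\in B^n}\tau_w(X),\qquad
\int f\,d\mu=N^{-n}\sum_{w\in B^n}\int f\circ\tau_w\,d\mu .
\end{equation}
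\end{theorem}

We assume $N\geq2$. (If $N=1$, then $\mu$ is a point mass, Bessel spectra are finite, and all the dimensions below are zero.) The IFS has \emph{no overlap} if $\mu(\tau_b(X)\cap\tau_{b'}(X))=0$ whenever $b\neq b'$.

Dutkay, Han, Sun and Weber \cite[Theorem 3.5]{DHSW} proved that a Bessel spectrum for $\mu$ has Beurling dimension at most $\log_\rho N$. They also proved that this value is attained by any frame spectrum $\Lambda$ for which some $\Rs^{-p}\Lambda$, $p\geq1$, stays within bounded distance of $\Lambda$. The second assertion is the harder one. Its proof starts from a stability theorem for Bessel spectra, obtained by Taylor expansion, and deduces that $\sum_\lambda\sup_{|x|\leq r}|\widehat\mu(x+\lambda)|^2$ is finite. It then counts the fibres of an iterated map $\Lambda\to\Lambda$ to reach a contradiction. The proof assumes no overlap, and $\log_\rho N$ is identified with the Hausdorff dimension of $X$ by quoting the formula valid under the open set condition. The theorem was later extended to other self-similar and self-affine measures in \cite{HKTW,TW}; we have not examined the proofs in those two papers.

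Our observation is that the frame inequalities are invariant under translation of the frequencies, so they can be integrated over a ball of translations. An integral then takes the place of the supremum above, and no regularity of $\widehat\mu$ is needed. The stability theorem, the maximal estimate and the fibre count are all replaced by Lemma \ref{lemavg}, which follows from one pointwise inequality.

Several ingredients have precedents. The upper bound, Lemma \ref{lemcount}, is a known test-function argument, for which we claim no novelty; see \cite[Section 3]{DHW} and \cite[Section 4]{Shi}. Frame inequalities are averaged over translations by Dutkay, Han and Weber \cite[Section 2]{DHW} to produce new frame measures. Closer to our use, Iosevich, Lai, Liu and Wyman \cite[Section 2]{ILLW} integrate them over balls to count frequencies, under hypotheses on the decay of $\widehat\mu$. Lemma \ref{lemavg} instead compares the spectrum with a contracted copy of itself, and the unknown integral of the Fourier transform cancels. Overlaps are handled by an extreme branch of the IFS by Dutkay and Lai \cite{DL} and, for $R=\rho I$, by Wang \cite{Wang}. Lemma \ref{lemscale} adapts that idea to allow rotations.

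Section \ref{secpre} contains these three lemmas. The third is immediate when there is no overlap. In Section \ref{secbeu} we deduce the main result, Theorem \ref{thmain}, which contains \cite[Theorem 3.5]{DHSW} and has no separation hypothesis. Hutchinson's theorem is the only result from the literature used in its proof.

\section{Preliminaries}\label{secpre}

Let $U(t,h)$ be the open Euclidean ball with center $t$ and radius $h$. For a countable set $\Lambda\subset\br^d$ define
$$\nu_\Lambda(h):=\sup_{t\in\br^d}\#(\Lambda\cap U(t,h)).$$
The first lemma bounds $\nu_\Lambda$ from above and the second bounds it from below.

\begin{lemma}\label{lemcount}
Let $\Lambda$ be a Bessel spectrum for $\mu$ with bound $M$, and let $h>0$. If $S$ is a Borel set with $\mu(S)>0$ and $\diam S\leq 1/(6h)$, then
$$\nu_\Lambda(h)\,\mu(S)\leq 4M.$$
\end{lemma}

\begin{proof}
Fix $y\in S$ and $t\in\br^d$. For $\lambda\in U(t,h)$ and $x\in S$ we have $|2\pi(t-\lambda)\cdot(x-y)|\leq\pi/3$, and so
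$$|\ip{\chi_Se_t}{e_\lambda}|\geq\int_S\cos\big(2\pi(t-\lambda)\cdot(x-y)\big)\,d\mu(x)\geq\frac{\mu(S)}2 .$$
The Bessel inequality for $\chi_Se_t$ gives $\#(\Lambda\cap U(t,h))\,\mu(S)^2/4\leq M\mu(S)$.
\end{proof}

\begin{lemma}\label{lemavg}
Let $\Gamma,\Lambda\subset\br^d$ be countable sets with $\dist(\gamma,\Lambda)\leq D$ for all $\gamma\in\Gamma$. Suppose that $A,M>0$ and that a Borel function $F\geq0$ satisfies
$$\sum_{\gamma\in\Gamma}F(\gamma-t)\geq A,\qquad \sum_{\lambda\in\Lambda}F(\lambda-t)\leq M,\quad(t\in\br^d).$$
Then $A\leq \nu_\Gamma(1)\,M(D+1)^d$.
\end{lemma}

\begin{proof}
If $U(\xi,1)$ meets $\Gamma$, then $U(\xi,D+1)$ meets $\Lambda$. Hence
$$\#(\Gamma\cap U(\xi,1))\leq\nu_\Gamma(1)\cdot\#(\Lambda\cap U(\xi,D+1)),\quad(\xi\in\br^d).$$
Multiply by $F(\xi)$ and integrate in $\xi$. By Tonelli's theorem the result is
$$\int_{|t|<1}\sum_{\gamma\in\Gamma}F(\gamma-t)\,dt\leq\nu_\Gamma(1)\int_{|t|<D+1}\sum_{\lambda\in\Lambda}F(\lambda-t)\,dt .$$
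Now insert the two bounds and divide by the volume of the unit ball.
\end{proof}

From here on, $\mu$ is the invariant measure of the IFS in Definition \ref{defifs}. We need one piece of $\mu$ that reappears exactly at every scale.

\begin{lemma}\label{lemscale}
There is a Borel set $E$ with $\mu(E)>0$ such that, for each $n\geq0$, some word $w\in B^n$ satisfies
\begin{equation}\label{eqscale}
\int_{\tau_w(E)}f\,d\mu=N^{-n}\int_E f\circ\tau_w\,d\mu
\end{equation}
for all bounded Borel functions $f$.
\end{lemma}

If there is no overlap, one can take $E=X$ and any $w$. Indeed, for $n=1$ only one term survives when \eqref{eqinv} is applied to $\chi_{\tau_b(X)}f$, and the general case follows by iteration. A reader interested only in that setting, which is the one treated in \cite{DHSW}, may skip the next proof.

\begin{proof}
There are $v\in\br^d$ and $\delta>0$ such that
\begin{equation}\label{eqdir}
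|v\cdot R^k(b-b')|\geq\delta,\quad(k\geq0,\ b,b'\in B,\ b\neq b').
\end{equation}
Indeed, the vectors $v\in U(0,1)$ that violate one of these inequalities form a slab of volume at most $2^d\delta\rho^{-k}/|b-b'|$. The sum of these volumes is $O(\delta)$, so for small $\delta$ the slabs do not cover $U(0,1)$.

Let $c_k\in B$ minimize $b\mapsto v\cdot R^kb$, and take $w=(c_0,\dots,c_{n-1})$. By \eqref{eqdir}, every other word $u\in B^n$ has $v\cdot a_u\geq v\cdot a_w+\delta$. Put
$$\alpha:=\min_{x\in\supp\mu}v\cdot x,\qquad E:=\{x\in\br^d: v\cdot x<\alpha+\delta\}.$$
The set $E$ is open and meets $\supp\mu$, so $\mu(E)>0$. For $u\neq w$, the set $\tau_u^{-1}(\tau_w(E))=E+a_w-a_u$ lies in $\{x:v\cdot x<\alpha\}$, which is $\mu$-null. So when \eqref{eqinv} is applied to $\chi_{\tau_w(E)}f$, only the term indexed by $w$ survives. This is \eqref{eqscale}.
\end{proof}

\section{Beurling dimension}\label{secbeu}

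\begin{definition}[\cite{CKS}]
For $r>0$, the \emph{upper $r$-Beurling density} and the \emph{Beurling dimension} of $\Lambda\subset\br^d$ are
$$\cD_r^+(\Lambda):=\limsup_{h\to\infty}\sup_{x\in\br^d}\frac{\#(\Lambda\cap(x+h[-1,1]^d))}{h^r},$$
$$\dim^+(\Lambda):=\inf\{r>0:\cD_r^+(\Lambda)<\infty\}.$$
\end{definition}

The supremum of the numerator lies between $\nu_\Lambda(h)$ and $\nu_\Lambda(2\sqrt d\,h)$, so it is enough to estimate $\nu_\Lambda$. We write $\cH^s$ for $s$-dimensional Hausdorff measure and $\dim_H$ for Hausdorff dimension.

\begin{theorem}\label{thmain}
Let $\mu$ and $X$ be the invariant measure and the attractor of the IFS in Definition \ref{defifs}, and let $s=\log_\rho N$.

(a) If $\Lambda$ is a Bessel spectrum for $\mu$, then there is a constant $C$ with $\nu_\Lambda(h)\leq Ch^s$ for all $h\geq1$. In particular,
$$\cD_s^+(\Lambda)<\infty\quad\text{and}\quad\dim^+(\Lambda)\leq s.$$

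(b) Suppose that $\Lambda$ is a frame spectrum for $\mu$ and that, for some integer $p\geq1$,
\begin{equation}\label{eqcond}
K:=\sup_{\lambda\in\Lambda}\dist(\Rs^{-p}\lambda,\Lambda)<\infty.
\end{equation}
Then there is $c>0$ with $\nu_\Lambda(h)\geq ch^s$ for all $h\geq1$. Moreover $0<\cD_s^+(\Lambda)<\infty$, $0<\cH^s(X)<\infty$, and
$$\dim^+(\Lambda)=s=\dim_H X.$$
\end{theorem}

\begin{proof}
(a) Let $L=\max\{1,\diam X\}$. Given $h\geq1$, choose $n\geq 1$ with $\rho^{n-1}<6Lh\leq\rho^n$. For any $w\in B^n$, the set $\tau_w(X)$ has diameter at most $1/(6h)$, and it has measure at least $N^{-n}$ by \eqref{eqinv}. Lemma \ref{lemcount} gives
$$\nu_\Lambda(h)\leq4MN^n=4M\rho^{ns}\leq4M(6\rho L)^sh^s.$$

(b) Let $n\geq0$ be a multiple of $p$. We apply Lemma \ref{lemavg} with
$$\Gamma=\Rs^{-n}\Lambda,\qquad D=\frac{K}{1-\rho^{-p}},\qquad F(\xi)=\frac1{\mu(E)}\left|\int_Ee_{-\xi}\,d\mu\right|^2,$$
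where $E$ is the set in Lemma \ref{lemscale}. There are three hypotheses to check.

First, the triangle inequality gives $\dist(\Rs^{-p}\xi,\Lambda)\leq\rho^{-p}\dist(\xi,\Lambda)+K$. Since $\rho^{-p}D+K=D$, the set $\{\xi:\dist(\xi,\Lambda)\leq D\}$ is mapped into itself by $\Rs^{-p}$. It contains $\Lambda$, and therefore it contains $\Gamma$.

Second, the upper frame inequality for $\chi_Ee_t$ says that
$$\sum_{\lambda\in\Lambda}F(\lambda-t)\leq M.$$

Third, take $w\in B^n$ as in Lemma \ref{lemscale} and let $g=\chi_{\tau_w(E)}\,e_{\Rs^nt}$. By \eqref{eqscale},
$$\|g\|^2=N^{-n}\mu(E),\qquad|\ip{g}{e_\lambda}|^2=N^{-2n}\mu(E)\,F(\Rs^{-n}\lambda-t),$$
because the translation $a_w$ contributes only a factor of modulus one. So the lower frame inequality for $g$ says that
$$\sum_{\gamma\in\Gamma}F(\gamma-t)\geq mN^n.$$

Since $\Rs^n$ maps unit balls onto balls of radius $\rho^n$, Lemma \ref{lemavg} yields
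\begin{equation}\label{eqlower}
\nu_\Lambda(\rho^n)=\nu_\Gamma(1)\geq\frac{m}{M(D+1)^d}\,N^n,\quad(n=0,p,2p,\dots).
\end{equation}
Each $h\geq1$ lies in one of the intervals $[\rho^n,\rho^{n+p})$, and then $N^n\geq N^{-p}h^s$. Hence $\nu_\Lambda(h)\geq ch^s$ with $c=m/(MN^p(D+1)^d)$. Together with (a), this gives $0<\cD_s^+(\Lambda)<\infty$ and $\dim^+(\Lambda)=s$.

It remains to compute $\dim_HX$. Let $S$ be a Borel set with $\diam S\leq r$, where $0<r\leq1/6$. Lemma \ref{lemcount} with $h=1/(6r)$ and the bound just proved give $\mu(S)\leq(4M/c)(6r)^s$. Summing over the sets of any fine cover of $X$, we get $\cH^s(X)>0$. On the other hand, $X$ is covered by the $N^n$ sets $\tau_w(X)$, each of diameter at most $L\rho^{-n}$, so $\cH^s(X)\leq L^s$. Thus $\dim_HX=s$.
\end{proof}

\begin{remark}
Schief \cite{Sch} proved that a self-similar IFS in $\br^d$ satisfies the open set condition whenever its attractor has positive Hausdorff measure in the similarity dimension. The open set condition is therefore a consequence of the hypotheses of Theorem \ref{thmain}(b). For $R=\rho I$, Wang \cite{Wang} obtains $\dim_H\mu=s$ from the existence of a frame alone, without \eqref{eqcond}, by an entropy argument. That result does not assert the open set condition.
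\end{remark}

\begin{remark}
Condition \eqref{eqcond} cannot simply be deleted. Dai, He and Lai \cite{DHL} constructed orthonormal bases of exponentials for Cantor measures whose frequencies have Beurling dimension zero; see also \cite{AL}.
\end{remark}

\begin{example}
Let $R=4$ and $B=\{0,2\}$, so that $s=1/2$. The set $\Lambda$ of finite sums $\sum_k4^kl_k$ with $l_k\in\{0,1\}$ gives an orthonormal basis of $L^2(\mu)$ \cite{JP}, and so does $5^j\Lambda$ for every $j\geq0$ \cite{DJ}. For $5^j\Lambda$ we have $m=M=p=1$ and $K\leq5^j/4$, so \eqref{eqlower} gives
$$\nu_{5^j\Lambda}(4^n)\geq\frac{2^n}{1+5^j/3}.$$
As observed in \cite{DHSW}, the densities $\cD_{1/2}^+(5^j\Lambda)=5^{-j/2}\,\cD_{1/2}^+(\Lambda)$ tend to zero. Hence the constant in \eqref{eqlower} cannot be made independent of $K$.
\end{example}

\end{document}
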